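# Asymptotic Enumeration and Limit Laws for $d$-Degenerate Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $d$-degenerate if it can be dismantled by repeatedly deleting a vertex of degree at most $d$. For $d=1$ these graphs are the forests, which Rényi counted asymptotically in 1959. We solve the corresponding problem for every fixed $d\ge2$. We encode labeled $d$-degenerate graphs by signed lattice paths, using a canonical ordering introduced for tree-child networks. From this encoding we obtain first-order asymptotics for the number of all $d$-degenerate graphs and for the number of maximal ones. Both contain an Airy-type stretched exponential. We also show that the number of edges which a random $d$-degenerate graph lacks to be maximal has a discrete limit law with a Poisson(1/2) component. For acyclic digraphs of bounded in-degree, which we count as well, this parameter is instead asymptotically normal.

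## 1 Introduction and Results

Degeneracy is one of the standard measures of sparsity of a graph. It governs greedy coloring, and a graph is $d$-degenerate exactly when its $(d+1)$-core is empty. See [9] for the basic structure theory and [10] for cores of random graphs.

Little is known about the number of such graphs. For $d=1$, Rényi [11] proved that there are asymptotically $\sqrt e\,n^{n-2}$ forests on $n$ labeled vertices. He also showed that the number of components of a random forest, minus one, tends to a Poisson(1/2) law. For $d\ge2$, Bauer, Krug and Wagner [2] counted the $d$-degenerate graphs which can be dismantled in a prescribed order.

The closest asymptotic result is due to Angel and Kolesnik [1], who counted edge-minimal graphs in which a given $d$-set infects all vertices under $d$-neighbor bootstrap percolation. These graphs correspond to maximal $d$-degenerate graphs with a marked initial clique, and their number is determined in [1] up to a factor $e^{o(n)}$. To our knowledge, no asymptotic formula for $d$-degenerate graphs was known for any $d\geq2$. The difficulty is that a graph can be dismantled in many ways, and the number of ways varies widely from graph to graph.

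We obtain such a formula by adapting an idea from phylogenetics. Chang, Fuchs, Liu, Wallner and Yu [4], extending [6], counted $d$-combining tree-child networks by listing their components according to the position of the last parent. This leads to a recurrence of the Airy type studied by Elvey Price, Fang and Wallner [5]. An undirected graph has no parents, so we first replace it by a signed sum of acyclic structures to which the ordering applies.

We start with the definitions. All graphs are simple and labeled, and $d\ge2$ is fixed.

**Definition 1.1** ($d$-degenerate graph). A graph is *$d$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $d$.

Equivalently, the vertices can be ordered so that each has at most $d$ earlier neighbors. For $n\ge d$, such a graph on $n$ vertices has at most $dn-\binom{d+1}2$ edges, with equality exactly if it is edge-maximal.

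**Definition 1.2** (Deficiency). The *deficiency* of a graph or digraph $G$ on $n$ vertices is $dn-\binom{d+1}2-|E(G)|$.

Let $D^{(d)}_n$ be the number of $d$-degenerate graphs on $\{1,\dots,n\}$, and let $D^{(d)}_{n,j}$ be the number of those with deficiency $j$. Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and set
$$\Omega_n=(n!)^d\,\gamma(d)^n\,e^{3a_1\beta(d)n^{1/3}}\,n^{\alpha(d)},$$
where
$$\alpha(d)=-\frac{3d^2-4d+4}{6},\qquad \beta(d)=\left(\frac{(d-1)^2}{2}\right)^{1/3},\qquad \gamma(d)=\frac{e}{(d-1)!}.$$

**Theorem 1.3.** *There is an entire function $\Phi_d(x)=\sum_{j\ge0}c_jx^j$, with all $c_j>0$, such that*
$$\frac1{\Omega_n}\sum_{j\ge0}D^{(d)}_{n,j}\,x^j\longrightarrow\Phi_d(x)$$
*uniformly on compact subsets of $\mathbb C$. In particular:*

*(i) $D^{(d)}_n\sim\Phi_d(1)\,\Omega_n$.*

*(ii) $D^{(d)}_{n,j}\sim c_j\,\Omega_n$ for every fixed $j$. The case $j=0$ counts the maximal $d$-degenerate graphs.*

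| $d$ | $\alpha(d)$ | $\beta(d)$ | $\gamma(d)$ |
|---|---|---|---|
| 2 | $-4/3$ | $0.794$ | $e$ |
| 3 | $-19/6$ | $1.260$ | $e/2$ |
| 4 | $-6$ | $1.651$ | $e/6$ |
| 5 | $-59/6$ | $2$ | $e/24$ |

*Table 1: The parameters in Theorem 1.3 for small $d$.*

We next consider a graph drawn uniformly at random from the $D_n^{(d)}$ graphs. Rényi's Poisson law survives as a summand.

**Theorem 1.4.** *The deficiency $J_n$ of a random $d$-degenerate graph satisfies*
$$J_n\xrightarrow{\ \mathcal L\ }\mathrm{Poisson}(1/2)+Z_d,$$
*with convergence of all moments. Here $Z_d$ is independent of the first summand, takes values in $\{0,1,2,\dots\}$, has an entire probability generating function, and satisfies $\mathbb P(Z_d=0)>0$.*

Thus the probability that a random $d$-degenerate graph is maximal tends to a limit in $(0,e^{-1/2}]$. We also obtain the following two consequences.

**Corollary 1.5.** *In a random $d$-degenerate graph:*

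*(i) with probability tending to $1$, no vertex has degree less than $d-1$;*

*(ii) the number of vertices of degree $d-1$ converges in law to $\mathrm{Poisson}(1/e)$;*

*(iii) the proportion of vertices of degree $d$ converges in probability to $1/(ed)$.*

**Corollary 1.6.** *Fix $0<p<1$ and set $m=dn-\binom{d+1}2$. The probability that the random graph $G(n,p)$ has an empty $(d+1)$-core is asymptotic to*
$$\Phi_d\!\left(\frac{1-p}{p}\right)\Omega_n\,p^m(1-p)^{\binom n2-m}.$$

The directed version of the problem behaves differently. Let $A_n^{(d)}$ be the number of acyclic digraphs on $\{1,\dots,n\}$ with all in-degrees at most $d$.

**Theorem 1.7.** *There is a constant $C_d>0$ such that $A^{(d)}_n\sim C_d\,n^{d-1}\Omega_n$. The deficiency $J_n'$ of a uniformly random such digraph satisfies*
$$\frac{J_n'-(d-1)\log n}{\sqrt{(d-1)\log n}}\xrightarrow{\ \mathcal L\ }N(0,1).$$

**Remark 1.8.** The method of [4, 5] compares a positive recurrence with explicit upper and lower solutions and gives Theta-results. Our recurrence has signs. We keep the corrected Airy ansatz of [5], but replace the comparison by an estimate in $\ell^2$, which also gives the limiting constants. For tree-child networks, a full expansion was recently obtained in [14] by means of an Airy semigroup. We do not use that work.

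The paper is organized as follows. Section 2 contains the encoding and an exact formula. In Section 3 we derive the asymptotics. Section 4 treats the limit laws, and Section 5 lists open questions. Two technical propositions are proved in Appendix A. From now on we drop the superscript $(d)$ and write $\delta=d-1$.

## 2 Exact Counting

We study the polynomials
$$\mathcal D_n(x)=\sum_Gx^{dn-|E(G)|},\qquad \mathcal A_n(x)=\sum_{G}x^{dn-|E(G)|}.$$
The first sum runs over the $d$-degenerate graphs on $\{1,\dots,n\}$. The second runs over the acyclic digraphs on this set with in-degrees at most $d$.

### 2.1 Block Orientations

**Definition 2.1** (Block orientation). A *block orientation* of a graph $G$ is a partition of its vertices into *blocks*, each inducing a connected subgraph, together with an orientation of the edges between different blocks, such that:

(a) the blocks can be linearly ordered so that all arcs point forward;

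(b) for every vertex, its in-degree plus the number of its neighbors in its own block is at most $d$.

Its *sign* is $(-1)^{|V(G)|-\#\text{blocks}}$. The *parents* of a block are the tails of the arcs entering it.

The next lemma uses inclusion–exclusion over sinks, as in the work of Cartier and Foata [3] and Robinson [12].

**Lemma 2.2.** *The sum $s(G)$ of the signs of all block orientations of $G$ is $1$ if $G$ is $d$-degenerate, and $0$ otherwise.*

*Proof.* We use induction, the graph without vertices being trivial. Let $G$ be nonempty and let $W$ be its set of vertices of degree at most $d$.

Consider the pairs consisting of a block orientation and a set $\mathcal U$ of blocks without outgoing arcs. Weight a pair by $(-1)^{|\mathcal U|}$ times the sign. Every block orientation has a block without outgoing arcs, so the total weight is $0$.

The union $U$ of the blocks in $\mathcal U$ lies in $W$, and these blocks are the components of $G[U]$. What remains is a block orientation of $G-U$. Conversely, every $U\subseteq W$ and every block orientation of $G-U$ arise from exactly one pair. Hence
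$$\sum_{U\subseteq W}(-1)^{|U|}s(G-U)=0.$$

If $W$ is empty, then $s(G)=0$ and $G$ is not $d$-degenerate. Otherwise, for every nonempty $U\subseteq W$, the graph $G-U$ is $d$-degenerate if and only if $G$ is. The claim now follows from the induction hypothesis. ∎

### 2.2 Encoding by Lattice Paths

Give a block with $s$ vertices the weight $(-1)^{s-1}x^{ds-k}$, where $k$ is the number of edges inside or entering the block. The exponential generating function of blocks whose parents lie in a given set of size $t$ is
$$B_t(z)=\sum_{s\ge1}\frac{(-1)^{s-1}z^s}{s!}\sum_Hx^{|E(H)|}\prod_{v\in V(H)}\sigma_t(d-\deg_Hv),\qquad \sigma_t(k)=\sum_{i=0}^k\binom ti x^{k-i}.$$
Here $H$ runs over the connected graphs on $\{1,\dots,s\}$ with maximum degree at most $d$. With $B_{-1}=0$, define
$$a_{t,\xi}=[z^\xi]\exp\bigl(B_t(z)-B_{t-1}(z)\bigr).$$

**Proposition 2.3.** *For a sequence $\xi_0,\dots,\xi_{n-1}$ of nonnegative integers, put $Q_t=\xi_0+\dots+\xi_t-t$. Then*
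$$\mathcal D_n(x)=n!\sum\prod_{t=0}^{n-1}a_{t,\xi_t},$$
*where the sum runs over the sequences with all $Q_t\ge1$ and $Q_{n-1}=1$. The same formula holds for $\mathcal A_n(x)$ if only the terms with $s=1$ are kept in $B_t$.*

*Proof.* By Lemma 2.2, $\mathcal D_n(x)$ is the total weight of all block orientations of all graphs on $\{1,\dots,n\}$, where the weights of the blocks are multiplied. Likewise, $\mathcal A_n(x)$ is the total weight of those whose blocks are single vertices.

Given a block orientation, we build a list $v_1,v_2,\dots$ of its vertices by the last-parent rule of [4]. (A similar exploration is used for bootstrap percolation in [8].) Let $V_0$ be the union of the blocks without parents. For $t\ge1$, let $V_t$ be the union of the blocks whose parents lie in $\{v_1,\dots,v_t\}$ and include $v_t$. We say that these blocks have *time* $t$. The list consists of $V_0,V_1,\dots$, each in increasing order of labels. Put $\xi_t=|V_t|$.

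For $t<n$, at least $t+1$ vertices are listed after step $t$. Indeed, suppose by induction that $v_1,\dots,v_t$ are defined, and that nothing else is listed. The first unlisted block in the order of Definition 2.1(a) then has all its parents among $v_1,\dots,v_t$. So it would have been listed, a contradiction. Thus $Q_t\ge1$ and $Q_{n-1}=1$.

Conversely, take such a sequence and a partition of the labels into sets $V_t$ of sizes $\xi_t$. On each $V_t$, choose a set of blocks whose parents are positions in $\{1,\dots,t\}$, where for $t\ge1$ every block uses position $t$. Since $Q_{t-1}\ge1$, these positions are occupied by vertices of $V_0\cup\dots\cup V_{t-1}$. So the data define a block orientation, and the rule above recovers the data from it.

There are $n!/\prod_t\xi_t!$ partitions. By the exponential formula, the choices on $V_t$ have total weight $\xi_t!\,a_{t,\xi_t}$. ∎

## 3 Asymptotic Counting

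### 3.1 A Transfer Operator

We treat graphs and digraphs together. Constants in this section are uniform for $x$ in a compact subset of $\mathbb C$. We work in $\ell^2=\ell^2(\{1,2,\dots\})$ and write $f\cdot g=\sum_qf(q)g(q)$.

Let $w_t=t^\delta/\delta!$. Let $S_t(q)$ be the sum of $\prod_{i\le t}a_{i,\xi_i}$ over the sequences with $Q_0,\dots,Q_t\ge1$ and $Q_t=q$. We normalize by
$$u_t(q)=\frac{S_t(q)}{e^t\,w_1w_2\cdots w_{t+q-1}}.$$
By Proposition 2.3, the polynomial $\mathcal D_n(x)$, respectively $\mathcal A_n(x)$, equals
$$n!\,e^{n-1}w_1\cdots w_{n-1}\,u_{n-1}(1)=\frac{\delta!}{e}\,(n!)^d\gamma(d)^nn^{-\delta}\,u_{n-1}(1).\tag{1}$$

The row vectors $u_t$ satisfy $u_t=u_{t-1}L_t$, where
$$L_t(q,q')=\frac{a_{t,\xi}}{e\,w_t^{\xi}}\,\pi_t(q,\xi),\qquad \pi_t(q,\xi)=\prod_{i=0}^{\xi-1}\left(\frac{t}{t+q-1+i}\right)^{\delta}.$$
Here and in all matrices below, $\xi=q'-q+1$, and entries with $\xi<0$ vanish. With $p_\xi=e^{-1}/\xi!$, put
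$$K_t(q,q')=p_\xi\,\pi_t(q,\xi),\qquad R_t(q,q')=K_t(q,q')\bigl(\lambda\xi+\mu\,\xi(\xi-1)\bigr),$$
where
$$\lambda=\delta\left(x-\frac d2\right),\qquad \mu=\begin{cases}-\delta x&\text{for graphs},\\ 0&\text{for digraphs}.\end{cases}$$

A matrix whose entries are bounded in modulus by numbers $b_\xi$ has operator norm at most $\sum_\xi b_\xi$. In particular, $\|K_t\|\le1$ and $\|R_t\|=O(1)$.

**Lemma 3.1.** *We have $u_0\in\ell^2$, every $L_t$ is bounded, and*
$$\|L_t-K_t-R_t/t\|=O(t^{-2}).$$

*Proof.* There are at most $(Cq)^{dq/2}$ graphs on $q$ vertices with maximum degree at most $d$. Hence $|u_0(q)|\le C^qq^{-dq/2}$, with a new constant $C$, and so $u_0\in\ell^2$.

For a formal power series $f$, let $\|f\|_t=\sum_\xi|[z^\xi]f|\,\pi_t(1,\xi)$. This norm is submultiplicative, and $\pi_t(q,\xi)\le\pi_t(1,\xi)\le1$. Put $b_t(z)=(B_t-B_{t-1})(z/w_t)$. We show that $\|b_t\|_t<\infty$ and
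$$\bigl\|b_t-z-(\lambda z+\mu z^2)/t\bigr\|_t=O(t^{-2}).\tag{2}$$
This suffices, because it gives $\exp(b_t)=e^z\bigl(1+(\lambda z+\mu z^2)/t\bigr)+O(t^{-2})$ in the same norm.

The coefficient of $z$ in $b_t$ is
$$\frac{\sigma_t(d)-\sigma_{t-1}(d)}{w_t}=\frac{\sigma_{t-1}(\delta)}{w_t}=1+\frac\lambda t+O(t^{-2}).$$
This settles the case of digraphs. For graphs, the coefficient of $z^2$ is
$$-\frac x2\cdot\frac{\sigma_t(\delta)^2-\sigma_{t-1}(\delta)^2}{w_t^2}=-\frac{\delta x}t+O(t^{-2}).$$

Now let $s\ge3$. A graph $H$ in the definition of $B_t$ has $k=s-1+i$ edges with $0\le i\le\delta s/2$. There are at most $(2s)^k$ graphs with this number of edges. The parents can be chosen, with position $t$ used, in at most $s(t+1)^{ds-2k-1}$ ways. Dividing by $s!\,w_t^s$ gives
$$|[z^s]b_t|\le C^s\,t^{1-s}\max(1,s/t^2)^{\delta s/2}.$$
Moreover, $\pi_t(1,s)\le\min\bigl(1,(et/s)^{\delta s}\bigr)$. With a new $C$, the term of index $s$ in $\|b_t\|_t$ is therefore at most $C^st^{1-s}$ for $s\le t^2$, and at most $C^st^{1-s}s^{-\delta s/2}$ for $s>t^2$. The sum over $s\ge3$ is finite for every $t$, and it is $O(t^{-2})$. This proves (2). ∎

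### 3.2 The Airy Profile

Set
$$\varepsilon=\varepsilon_t=(2\delta/t)^{1/3},\qquad F(y)=\frac{\mathrm{Ai}(a_1+y)}{\mathrm{Ai}'(a_1)}.$$
Then $F''=(a_1+y)F$, $F(0)=0$, $F'(0)=1$ and $\int_0^\infty F^2=1$. The vector $\varphi_t(q)=\varepsilon^{1/2}F(\varepsilon q)$ has norm $1+o(1)$.

Following [5], we correct $F$ by a polynomial factor:
$$h_t(q)=\bigl(1+\varepsilon\psi(\varepsilon q)\bigr)F(\varepsilon q),\qquad \psi(y)=\frac{2\delta+1}{12\delta}\,y^2-\frac{a_1}6\,y.$$
We also put
$$\rho_t=1+\frac{a_1}2\varepsilon^2+\frac\theta t,\qquad\theta=\frac{7\delta+1}6+\lambda+\mu.$$
Finally, let $a_2$ be the second largest zero of $\mathrm{Ai}$, and let $\Delta=a_1-a_2>0$.

The next two results are proved in Appendix A. The first says that $h_t$ nearly solves the backward recurrence. The second says that the directions orthogonal to $\varphi_t$ decay faster.

**Proposition 3.2.** *We have $\|L_th_t-\rho_th_{t-1}\|=O(\varepsilon^{7/2})$.*

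**Proposition 3.3.** *Uniformly for $f\in\ell^2$, as $t\to\infty$,*
$$\|fK_t\|^2\le\bigl(1+(a_2+o(1))\varepsilon^2\bigr)\|f\|^2+\Delta\varepsilon^2|f\cdot\varphi_t|^2.$$

Since $\|L_t-K_t\|=O(\varepsilon^3)$, Proposition 3.3 also holds for $L_t$. Together, the two propositions determine the asymptotics of the recurrence for any initial vector.

**Proposition 3.4.** *For every sufficiently large $t_0$, there is a nonzero bounded linear functional $\omega$ on $\ell^2$ with the following property. If $u_{t_0}\in\ell^2$ is arbitrary and $u_t=u_{t-1}L_t$ for $t>t_0$, then*
$$\frac{u_{n-1}(1)}{e^{3a_1\beta(d)n^{1/3}}\,n^{\theta-2/3}}\longrightarrow\omega(u_{t_0}).$$
*For $x$ in a compact set, one $t_0$ suffices, and the left-hand side is $O(\|u_{t_0}\|)$ uniformly in $n$ and $x$.*

*Proof.* Let $\Pi_t=\rho_{t_0+1}\cdots\rho_t$. We have $\log\rho_t=a_1\beta(d)t^{-2/3}+\theta/t+O(t^{-4/3})$, so
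$$\Pi_n\sim c\,e^{3a_1\beta(d)n^{1/3}}n^\theta\quad\text{with } c\ne0.\tag{3}$$
Define
$$\tilde u_t=u_t/\Pi_t,\qquad m_t=\tilde u_t\cdot h_t,\qquad N_t=\|\tilde u_t\|^2/\varepsilon_t.$$

*Step 1: $m_t$ converges.* By Proposition 3.2,
$$|m_t-m_{t-1}|=\bigl|\tilde u_{t-1}\cdot(L_th_t/\rho_t-h_{t-1})\bigr|\le Ct^{-4/3}N_{t-1}^{1/2}.\tag{4}$$
We have $\|\varphi_t-\varepsilon_t^{1/2}h_{t-1}\|=O(\varepsilon)$, $|\rho_t|^2=1+a_1\varepsilon^2+O(\varepsilon^3)$ and $\varepsilon_{t-1}/\varepsilon_t=1+O(\varepsilon^3)$. Hence Proposition 3.3 gives
$$N_t\le\bigl(1-(\Delta-o(1))\varepsilon^2\bigr)N_{t-1}+\Delta\varepsilon^2|m_{t-1}|^2.\tag{5}$$

For large $t_0$, the first factor in (5) is at most $1-\Delta\varepsilon^2/2$, which is positive. Thus $N_t\le\max(N_{t-1},2|m_{t-1}|^2)$. Let
$$M_t=\max\bigl(N_{t_0},2|m_{t_0}|^2,\dots,2|m_t|^2\bigr).$$
Then $N_t\le M_t$, and (4) gives $M_t^{1/2}\le(1+C't^{-4/3})M_{t-1}^{1/2}$. Therefore $M_t=O(N_{t_0})$, with a constant independent of $t_0$. By (4) again, $m_t$ converges to a limit $m$, and
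$$|m-m_{t_0}|=O\bigl(t_0^{-1/3}N_{t_0}^{1/2}\bigr).$$

So $m$ is a bounded linear functional of $u_{t_0}$. For $u_{t_0}=\varepsilon_{t_0}^{1/2}\varphi_{t_0}$, both $m_{t_0}$ and $N_{t_0}$ tend to $1$ as $t_0\to\infty$. Hence this functional is nonzero when $t_0$ is large.

*Step 2: the shape of $u_t$.* Since $\sum_t\varepsilon_t^2=\infty$, inequality (5) yields $\limsup N_t\le|m|^2$. On the other hand, $\varepsilon^{-1/2}\tilde u_t\cdot\varphi_t\to m$. Expanding the square, we get
$$\bigl\|\varepsilon^{-1/2}\tilde u_t-m\varphi_t\bigr\|\longrightarrow0.\tag{6}$$

*Step 3: the value at $q=1$.* Let $P(q,q')=p_\xi$. Consider the random walk whose steps are distributed as $\mathrm{Poisson}(1)-1$. Let $g_k(q)$ be the probability that this walk, started at $q$, first reaches $0$ at step $k$. Then $g_{k+1}=Pg_k$ and $u_{n-1}\cdot g_1=u_{n-1}(1)/e$.

The hitting time theorem [7] states that
$$g_k(q)=\frac qk\,\mathbb P(Y_k=q),\qquad Y_k=k-\mathrm{Poisson}(k).$$
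Since $\max_q\mathbb P(Y_k=q)=O(k^{-1/2})$ and $\mathbb EY_k^4=O(k^2)$, we obtain
$$\|g_k\|=O(k^{-3/4}),\qquad\|q\,g_k\|=O(k^{-1/4}),$$
where $q\,g_k$ is the vector with entries $qg_k(q)$. We also have $0\le1-\pi_t(q,\xi)\le\delta\xi q'/t$. Together with Lemma 3.1, this gives $\|(L_t-P)g_k\|=O(k^{-1/4}/t)$.

Now let $\varepsilon=\varepsilon_n$, fix $0<\tau\le1$, and put $T=\lceil\tau\varepsilon^{-2}\rceil$. For $k\le T$, Step 1 gives $\|u_{n-k}\|=O(|\Pi_n|\varepsilon^{1/2})$. By telescoping,
$$u_{n-1}\cdot g_1-u_{n-T}\cdot g_T=\sum_{k=1}^{T-1}u_{n-k-1}\cdot(L_{n-k}-P)g_k=O\bigl(|\Pi_n|\varepsilon^2\tau^{3/4}\bigr).$$

Next, $F(y)=y+O(y^2)$ for $y\ge0$. The central limit theorem and the bound on $\mathbb EY_T^4$ give $\mathbb E\max(Y_T,0)^2\sim T/2$. With $\varepsilon'=\varepsilon_{n-T}\sim\varepsilon$, it follows that
$$\sum_qF(\varepsilon'q)g_T(q)=\varepsilon\left(\tfrac12+O(\tau^{1/2})+o(1)\right).$$
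We combine this with (6), with $\|g_T\|=O(\tau^{-3/4}\varepsilon^{3/2})$, and with $\Pi_{n-T}/\Pi_n=1+O(\tau)+o(1)$. The result is
$$\frac{u_{n-1}(1)}{e\,\Pi_n\varepsilon^2}=\frac m2+O(\tau^{1/2})+o(1),$$
where the constant in the $O$-term does not depend on $\tau$. Letting first $n\to\infty$ and then $\tau\to0$, and using (3), we obtain the limit.

For the uniform bound, take $\tau=1$ and use $|u_{n-T}\cdot g_T|\le\|u_{n-T}\|\,\|g_T\|$ in place of (6). ∎

### 3.3 The Number of Graphs

For graphs, $\lambda+\mu=-\binom d2$ does not depend on $x$. The contribution of a vertex with $d-1$ parents is canceled by that of a block with two vertices. Hence
$$\theta-\frac23-\delta=\alpha(d).$$
For digraphs there is no such cancellation, and the same quantity equals $\alpha(d)+\delta x$.

By (1) and Proposition 3.4, the entire functions
$$\frac{\mathcal D_n(x)}{\Omega_n}\qquad\text{and}\qquad\frac{\mathcal A_n(x)}{n^{\delta x}\,\Omega_n}\tag{7}$$
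converge pointwise and are locally uniformly bounded. By Vitali's theorem they converge locally uniformly. Since $\mathcal D_n(x)=x^{\binom{d+1}2}\sum_jD_{n,j}x^j$, this gives the convergence in Theorem 1.3, with all $c_j\ge0$. We still have to exclude that the signs make the limit vanish.

**Lemma 3.5.** *We have $c_0>0$.*

*Proof.* Consider the acyclic digraphs whose list $v_1,\dots,v_n$ from Proposition 2.3 has the following form.

- For $i\le d+1$, the parents of $v_i$ are $v_1,\dots,v_{i-1}$.
- The parents of $v_{d+2}$ are $v_2,\dots,v_{d+1}$.
- The parents of $v_{d+3}$ are $v_1,\dots,v_{d-1}$ and $v_{d+2}$.
- All other vertices have exactly $d$ parents and time at least $d+3$.

Their underlying graphs are maximal $d$-degenerate. From time $d+3$ on, these digraphs are counted with the weights $a_{t,\xi}=\binom{t-1}{\delta}^\xi/\xi!$, which are the weights for $x=0$.

These weights are positive, so every state $Q_{t_0}=q_0\ge1$ can be reached. By Proposition 3.4, we can choose $q_0$ so that $\omega$ does not vanish on the $q_0$th unit vector. Hence there are at least $c\,\Omega_n$ such digraphs, for some $c>0$ and all large $n$.

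It remains to show that a graph $G$ underlies only a bounded number of them. Fix one, with list $v_1,\dots,v_n$. Call a $d$-clique a *base* of a graph if it starts an ordering in which every further vertex has exactly $d$ earlier neighbors. We claim that every base of $G$ lies in $X=\{v_1,\dots,v_{d+2}\}$.

Suppose not. Choose a base $B\not\subseteq X$ whose largest index $j$ is minimal, and delete $v_n,\dots,v_{j+1}$ in turn. Each of these vertices has degree $d$ when it is deleted, so it has no later neighbor in the ordering started by $B$. Thus $B$ is a base of $G_j=G[v_1,\dots,v_j]$.

Let $w$ be the vertex following $B$ in this ordering of $G_j$. It is adjacent to all of $B$. Since $v_j$ has degree $d$ in $G_j$, its parents form the clique $B'=(B\setminus\{v_j\})\cup\{w\}$. Exchanging $v_j$ and $w$ shows that $B'$ is a base of $G_j$, and hence of $G$. By minimality, $B'\subseteq X$. So $v_j$ has time at most $d+2$, which forces $j=d+3$. But the parents $v_1$ and $v_{d+2}$ of $v_{d+3}$ are not adjacent. This contradiction proves the claim.

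The first $d$ vertices of any of our digraphs form a base, and together with their order they determine all in-degrees. Two acyclic orientations of $G$ with the same in-degrees coincide, since otherwise the edges on which they differ would contain a directed cycle. So $G$ arises at most $(d+2)^d$ times. ∎

This proves Theorem 1.3, except for the positivity of $c_j$ for $j\ge1$, which we obtain in the next section. Corollary 1.6 follows by taking $x=(1-p)/p$.

## 4 Number of Edges

### 4.1 Degenerate Graphs

Since $\Phi_d(x)\ge c_0>0$ for $x>0$, we have for fixed $s$ and $x>0$
$$\frac{\mathcal D_{n-s}(x)}{\mathcal D_n(x)}\sim\left(\frac{\delta!}{e\,n^d}\right)^s.\tag{8}$$

A *pendant tree* of $G$ is a nonempty vertex set $T$ which induces a tree and whose vertices each have exactly $d-1$ neighbors outside $T$. Deleting $T$ lowers the deficiency by one. Moreover, $G$ is $d$-degenerate if and only if $G-T$ is, because $T$ can be removed leaf by leaf.

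**Lemma 4.1.** *Fix $x>0$ and $b\ge1$. Choose a $d$-degenerate graph on $n$ vertices with probability proportional to $x^{dn-|E(G)|}$. The number $X_b$ of its pendant trees with at most $b$ vertices converges in law to $\mathrm{Poisson}(x\nu_b)$, where*
$$\nu_b=\sum_{s=1}^b\frac{s^{s-2}}{s!\,e^s}.$$

*Proof.* The $k$th factorial moment of $X_b$ is the expected number of $k$-tuples of distinct pendant trees of size at most $b$.

First consider tuples of pairwise disjoint and nonadjacent trees, with sizes $s_1,\dots,s_k$ and total size $s$. By Cayley's formula and (8), they contribute
$$\frac{n!}{(n-s)!}\binom{n-s}{\delta}^s\frac{\mathcal D_{n-s}(x)}{\mathcal D_n(x)}\prod_{i=1}^k\frac{x\,s_i^{s_i-2}}{s_i!}\longrightarrow\prod_{i=1}^k\frac{x\,s_i^{s_i-2}}{s_i!\,e^{s_i}}.$$

For any other tuple, let $W$ be the union of the trees and let $s=|W|$. Every vertex of $W$ has at most $\delta$ neighbors outside $W$. Since the trees are connected, some edge leads from one of them to a vertex of $W$ outside that tree. So some vertex has at most $\delta-1$ neighbors outside $W$. By (8), these tuples contribute $O(n^s\,n^{\delta s-1}\,n^{-ds})=O(1/n)$.

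Thus the $k$th factorial moment tends to $(x\nu_b)^k$, which proves the lemma. ∎

*Proof of Theorem 1.4.* Let $D_{n,j}^{[b]}$ count the $d$-degenerate graphs with deficiency $j$ and $X_b=0$. By Lemma 4.1,
$$\frac1{\Omega_n}\sum_jD^{[b]}_{n,j}x^j\longrightarrow\Phi_d(x)e^{-\nu_bx}\qquad(x>0).$$
The polynomials on the left have nonnegative coefficients, so they are locally uniformly bounded in $\mathbb C$. By Vitali's theorem, the right-hand side has nonnegative Taylor coefficients.

As $b\to\infty$, we have $\nu_b\to1/2$; this is the classical value at $1/e$ of the generating function of labeled trees. Hence
$$\Psi_d(x)=\Phi_d(x)e^{-x/2}$$
is entire with nonnegative coefficients, and $\Psi_d(0)=c_0>0$. In particular $c_j\ge c_0/(2^jj!)>0$, which completes the proof of Theorem 1.3.

Finally,
$$\mathbb E\,x^{J_n}\longrightarrow\frac{\Phi_d(x)}{\Phi_d(1)}=e^{(x-1)/2}\,\frac{\Psi_d(x)}{\Psi_d(1)}$$
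locally uniformly in $\mathbb C$. This gives the limit law and the convergence of all moments. ∎

*Proof of Corollary 1.5.* For $i\le d$, the expected number of vertices of degree $i$ is $n\binom{n-1}iD_{n-1}/D_n$. By (8), this is $O(1/n)$ for $i\le d-2$, which proves (i). Part (ii) is Lemma 4.1 with $x=b=1$.

For $i=d$, the expectation is asymptotic to $n/(ed)$. The second factorial moment equals
$$n(n-1)\left(\binom{n-2}d^2+\binom{n-2}{d-1}^2\right)\frac{D_{n-2}}{D_n}\sim\left(\frac n{ed}\right)^2.$$
So (iii) follows from Chebyshev's inequality. ∎

### 4.2 Acyclic Digraphs

*Proof of Theorem 1.7.* Let $\Xi(x)$ be the limit of the second sequence in (7). For $x=1$, all weights $a_{t,\xi}$ are positive. So $u_{t_0}$ has positive entries, and $\omega$ is nonnegative on every unit vector. As $\omega\neq0$, we get $C_d:=\Xi(1)>0$. This proves the asymptotic formula.

Uniformly for $|x|=1$,
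$$\mathbb E\,x^{J_n'+\binom{d+1}2}=\left(\frac{\Xi(x)}{\Xi(1)}+o(1)\right)e^{(x-1)\delta\log n}.$$
Substituting $x=\exp\bigl(\mathrm is/\sqrt{\delta\log n}\bigr)$ and applying Lévy's continuity theorem gives the normal limit law. ∎

## 5 Conclusion and Open Questions

We have determined the first-order asymptotics of the number of $d$-degenerate graphs for every $d\ge2$, and the limit law of their number of edges. The signed block orientations of Section 2 made the last-parent ordering available for undirected graphs. Their signs also explain why the deficiency stays bounded for graphs but grows like $\log n$ for digraphs.

The function $\Phi_d$ is obtained as a limit, and we have no closed form for it. In particular, we have not identified the law of $Z_d$. For forests the corresponding variable is zero, but we expect that it is not for $d\ge2$.

It would also be interesting to count $d$-degenerate graphs with $cn$ edges, where $c<d$ lies above the threshold of [10]. Proposition 2.3 still applies, but with $x$ of order $n$, so that large blocks are no longer negligible. The enumeration of unlabeled $d$-degenerate graphs is not treated here either.

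## Appendix A: Proofs of Propositions 3.2 and 3.3

*Proof of Proposition 3.2.* Put $y=\varepsilon q$ and $G=\psi F$, and let $\xi$ be a $\mathrm{Poisson}(1)$ variable. Since $h_t(0)=0$ and $1/t=\varepsilon^3/(2\delta)$, the $q$th entry of $(K_t+R_t/t)h_t$ is
$$\mathbb E\left[\pi_t(q,\xi)\left(1+\varepsilon^3\,\frac{\lambda\xi+\mu\xi(\xi-1)}{2\delta}\right)(F+\varepsilon G)\bigl(y+\varepsilon(\xi-1)\bigr)\right].\tag{9}$$

We have $1-S\le\pi_t(q,\xi)\le1-S+S^2$, where
$$S=\frac\delta t\sum_{i=0}^{\xi-1}(q-1+i)=\frac{\varepsilon^2}2\,\xi y-\frac{\varepsilon^3}2\left(\xi-\binom\xi2\right).$$
Every derivative of $F$ and $G$ is $O(e^{-2y})$ on $[0,\infty)$. Moreover,
$$\mathbb E\xi=\mathbb E\xi(\xi-1)=\mathbb E(\xi-1)^2=\mathbb E(\xi-1)^3=1.$$
By Taylor's theorem, (9) equals
$$F+\varepsilon G+\frac{\varepsilon^2}2(F''-yF)+\varepsilon^3\left[\frac{G''-yG}2+\frac{F'''}6-\frac{yF'}2+\left(\frac14+\frac{\lambda+\mu}{2\delta}\right)F\right]+O(\varepsilon^4e^{-y}).$$

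The Airy equation gives
$$F''-yF=a_1F,\qquad F'''=F+(a_1+y)F',\qquad G''-yG=a_1G+2\psi'F'+\psi''F.$$
By the choice of $\psi$ and $\theta$,
$$\psi'+\frac{a_1}6-\frac y3=\frac y{6\delta},\qquad\frac{\psi''}2+\frac5{12}+\frac{\lambda+\mu}{2\delta}=\frac\theta{2\delta}.$$
Hence (9) equals
$$\left(1+\frac{a_1}2\varepsilon^2\right)(F+\varepsilon G)+\varepsilon^3\left(\frac{yF'}{6\delta}+\frac{\theta F}{2\delta}\right)+O(\varepsilon^4e^{-y}).$$

On the other hand, $\varepsilon_{t-1}=\varepsilon\bigl(1+\varepsilon^3/(6\delta)+O(\varepsilon^6)\bigr)$, so
$$h_{t-1}(q)=F+\varepsilon G+\varepsilon^3\,\frac{yF'}{6\delta}+O(\varepsilon^4e^{-y}).$$
Thus (9) equals $\rho_th_{t-1}(q)+O(\varepsilon^4e^{-\varepsilon q})$. This error has norm $O(\varepsilon^{7/2})$. The remainder in Lemma 3.1 contributes only $O(\varepsilon^6\|h_t\|)=O(\varepsilon^{11/2})$. ∎

*Proof of Proposition 3.3.* The operator $-\mathrm d^2/\mathrm dy^2+y$ on $L^2(0,\infty)$ with Dirichlet boundary condition has discrete spectrum $-a_1<-a_2<\cdots$, and its ground state is $F$; see [13]. Therefore every $f\in H^1_0(0,\infty)$ with $\int|f|^2=1$ satisfies
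$$\int_0^\infty\bigl(|f'|^2+y|f|^2\bigr)\,\mathrm dy\ge-a_2-\Delta\left|\int_0^\infty fF\right|^2.\tag{10}$$

Suppose the proposition fails. Then there are $\eta>0$ and unit vectors $f_t$, along a sequence $t\to\infty$, with
$$\mathcal E_t:=\frac{1-\|f_tK_t\|^2}{\varepsilon^2}\le-a_2-\Delta|f_t\cdot\varphi_t|^2-\eta.\tag{11}$$
In particular, $\mathcal E_t$ is bounded.

Extend $f_t$ and $K_t$ to all integers by setting $f_t(q)=0$ and $\pi_t(q,\xi)=1$ for $q\le0$. This can only increase $\|f_tK_t\|$. Let $\kappa(q')=\sum_qK_t(q,q')\le1$. Expanding the square gives
$$\mathcal E_t\ge\sum_qU_t(q)|f_t(q)|^2+\frac1{2\varepsilon^2}\sum_{q,r,q'}K_t(q,q')K_t(r,q')\,|f_t(q)-f_t(r)|^2,\tag{12}$$
where
$$U_t(q)=\varepsilon^{-2}\Bigl(1-\sum_{q'}K_t(q,q')\kappa(q')\Bigr)\ge0.$$

Since $\pi_t(q,\xi)$ is nonincreasing in $q$, the function $U_t$ is nondecreasing. If $\varepsilon q\to y>0$ and $\xi$ is fixed, then $\varepsilon^{-2}(1-\pi_t(q,\xi))\to\xi y/2$. By dominated convergence, $U_t(\lceil y/\varepsilon\rceil)\to y/2+y/2=y$. Consequently,
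$$\limsup_t\sum_{q>Y/\varepsilon}|f_t(q)|^2=O(1/Y).\tag{13}$$

Fix $J$ and $Y$. In the second sum of (12), keep only the terms with $q'\le Y/\varepsilon$, $q=q'+1-\xi$ and $r=q'+1-\xi'$, where $\xi,\xi'\le J$. For these terms $\pi_t=1-o(1)$. So this part of (12) is at least
$$\frac{1-o(1)}2\sum_{\xi,\xi'\le J}p_\xi p_{\xi'}\sum_{q'\le Y/\varepsilon}\frac{|f_t(q'+1-\xi)-f_t(q'+1-\xi')|^2}{\varepsilon^2}.\tag{14}$$

Let $\tilde f_t$ be the piecewise linear function with $\tilde f_t(\varepsilon q)=\varepsilon^{-1/2}f_t(q)$. The term $(\xi,\xi')=(0,1)$ in (14) shows that $\int_{-\infty}^Y|\tilde f_t'|^2$ is bounded for each $Y$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a function $f$. This function is locally in $H^1$ and vanishes on $(-\infty,0]$. By (13), we have $\int|f|^2=1$ and $f_t\cdot\varphi_t\to\int fF$.

By Fatou's lemma, the lower limit of the first sum in (12) is at least $\int y|f|^2$. The rescaled difference quotients in (14) converge weakly to $(\xi'-\xi)f'$. So the lower limit of (14) is at least
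$$\frac12\sum_{\xi,\xi'\le J}p_\xi p_{\xi'}(\xi-\xi')^2\int_0^Y|f'|^2.$$
As $J\to\infty$, the factor in front of the integral tends to the variance of $\mathrm{Poisson}(1)$, which is $1$. Letting also $Y\to\infty$, we obtain
$$\liminf_t\mathcal E_t\ge\int_0^\infty\bigl(|f'|^2+y|f|^2\bigr)\,\mathrm dy.$$
Together with (10), this contradicts (11). ∎

## References

[1] O. Angel and B. Kolesnik (2018). Sharp thresholds for contagious sets in random graphs, *Ann. Appl. Probab.*, **28**, 1052–1098.

[2] R. Bauer, M. Krug, D. Wagner (2010). Enumerating and generating labeled $k$-degenerate graphs, *Proceedings of ANALCO 2010*, SIAM.

[3] P. Cartier and D. Foata (1969). *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Mathematics **85**, Springer.

[4] Y.-S. Chang, M. Fuchs, H. Liu, M. Wallner, G.-R. Yu (2022). Enumerative and distributional results for $d$-combining tree-child networks, arXiv:2209.03850.

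[5] A. Elvey Price, W. Fang, M. Wallner (2021). Compacted binary trees admit a stretched exponential, *J. Combin. Theory Ser. A*, **177**, 105306.

[6] M. Fuchs, G.-R. Yu, L. Zhang (2021). On the asymptotic growth of the number of tree-child networks, *European J. Combin.*, **93**, 103278.

[7] R. van der Hofstad and M. Keane (2008). An elementary proof of the hitting time theorem, *Amer. Math. Monthly*, **115**, 753–756.

[8] S. Janson, T. Łuczak, T. Turova, T. Vallier (2012). Bootstrap percolation on the random graph $G_{n,p}$, *Ann. Appl. Probab.*, **22**, 1989–2047.

[9] D. R. Lick and A. T. White (1970). $k$-degenerate graphs, *Canad. J. Math.*, **22**, 1082–1096.

[10] B. Pittel, J. Spencer, N. Wormald (1996). Sudden emergence of a giant $k$-core in a random graph, *J. Combin. Theory Ser. B*, **67**, 111–151.

[11] A. Rényi (1959). Some remarks on the theory of trees, *Publ. Math. Inst. Hungar. Acad. Sci.*, **4**, 73–85.

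[12] R. W. Robinson (1973). Counting labeled acyclic digraphs, in *New Directions in the Theory of Graphs*, Academic Press, 239–273.

[13] O. Vallée and M. Soares (2004). *Airy Functions and Applications to Physics*, Imperial College Press.

[14] Full asymptotic enumeration of tree-child networks via an Airy semigroup (2026), preprint, arXiv:2612.06641.
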